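\documentclass[twocolumn,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Multipartite entanglement of interacting lattice fermions in momentum space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the momentum-space $Q$-measure of multipartite entanglement for lattice fermions in any dimension, without using integrability or perturbation theory. For electrons in any pure phase with subextensive entropy in the direct lattice, the measure for blocks of $D$ modes tends to $(1-\kappa^D)/(1-4^{-D})$, where $\kappa$ is an explicit functional of the momentum distribution. We also obtain the entanglement per mode of dilute extensive blocks, both random and compact. It follows that such a state either is locally a Slater determinant or obeys a volume law in momentum space. The same results hold for all pure phases in the exponentially degenerate ground space of the bond-charge extended Hubbard chain. For its $\eta$-pairing ground states they give the singularities of the $Q$-measure at the quantum phase transitions exactly, for every $D$.
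\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a standard probe of quantum phase transitions (QPTs) \cite{amico}, and what it reveals depends on the subsystems chosen. Momentum modes are a natural choice for fermions, because a Fermi sea is a product state over them. Anfossi, Giorda and Montorsi \cite{AGM} evaluated in this representation the $Q$-measure of multipartite entanglement \cite{Q} for the $\eta$-pairing ground states of an integrable extended Hubbard chain. From data for blocks of up to $32$ modes they concluded that, as the block grows, the derivative of $Q$ becomes singular at one transition and smooth at another. Their calculation rests on explicit wave functions, for which Giorda and Anfossi \cite{GA} had shown that finitely many unpaired modes are uncorrelated.

Interacting systems without such wave functions have since been studied by low-order perturbation theory \cite{Hsu}, numerically \cite{num} and by bosonization \cite{Dora}. The most general result we know is due to Flynn, Tang, Chandran and Laumann \cite{Flynn}. They showed, order by order in the interaction, that the R\'enyi entropy of a thin shell of momenta is at leading order the sum of the single-mode entropies. Fermionic central limit theorems \cite{CLT} are non-perturbative, but they concern a fixed number of modes and assume independence, fast clustering or exchangeability.

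Here we prove that momentum modes decouple in a class of states defined without reference to a coupling constant, a gap or a rate of decay of correlations. It suffices that the state be a pure phase and that the entropy of a box of sites grow more slowly than its volume. For these states we obtain the $Q$-measure at every block size and the entanglement of dilute extensive blocks (Theorem~\ref{th:main}). A separate argument covers the degenerate ground states of the chain of Ref.~\cite{AGM}, whose entropy can be extensive.

Section~\ref{sec:model} recalls the chain and sets up the general framework. Section~\ref{sec:results} treats in turn the local structure of correlations, the QPTs of the chain, and multipartite entanglement. Section~\ref{sec:concl} contains the conclusions.

\section{The bond-charge model and the general setting}\label{sec:model}

\subsection{Ground states and phase diagram}

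The Hamiltonian of Ref.~\cite{AGM} is
\begin{equation}
H=-\!\!\sum_{\langle x,y\rangle\sigma}\!(1-n_{x\bar\sigma}-n_{y\bar\sigma})c^\dagger_{x\sigma}c_{y\sigma}+u\sum_x n_{x\uparrow}n_{x\downarrow}.
\label{H}
\end{equation}
Let $\zeta_x$ be the projector on single occupancy of site $x$. We use the following exact solution \cite{AAS}. On an open chain the first term acts as the hopping of free spinless fermions with occupation numbers $\zeta_x$. It acts as the identity on the ordered sequence of spins and on the ordered sequence of empty and doubly occupied sites.

At filling $0<n\le1$ the density $n_s$ of singly occupied sites therefore minimizes $-\frac2\pi\sin\pi n_s+\frac u2(n-n_s)$ on $[0,n]$. With $u_c=-4\cos\pi n$, there are four regions:
\begin{itemize}
\item I ($n<1$, $u>u_c$) and IV ($n=1$, $u>4$): $n_s=n$;
\item II ($-4<u<u_c$): $n_s=\frac1\pi\arccos(-u/4)$;
\item III ($u<-4$): $n_s=0$.
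\end{itemize}
The two sequences are arbitrary, so the degeneracy is exponential in the length $L$. By a \emph{ground state} of the chain we mean any sequence of $N$-particle states, pure or mixed, with $N/L\to n$ and energy within $o(L)$ of the minimum. The states of Ref.~\cite{AGM}, taken with parallel unpaired spins, are the particular choice
\begin{equation}
|\psi\rangle\propto\Big(\sum_k a^\dagger_{-k\uparrow}a^\dagger_{k\downarrow}\Big)^{N_d}\prod_{|k|<\pi n_s}a^\dagger_{k\uparrow}\,|\mathrm{vac}\rangle ,
\label{eta}
\end{equation}
where $a_{k\sigma}$ is the Fourier transform of $c_{x\sigma}$ and $N_d$ is the number of pairs.

\subsection{$k$-space representation}

Consider now fermions with $m$ orbitals $\sigma$ per site on the torus $(\mathbb Z/L\mathbb Z)^d$, with $V=L^d$. Electrons have $m=2$. A local operator $O$ is a fixed polynomial in the $c_{x\sigma}$ and $c^\dagger_{x\sigma}$. It has charge $q$ if it changes the particle number $N$ by $q$. We write $O_x$ for its translates and set
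\begin{equation}
\hat O(k)=V^{-1/2}\sum_x e^{-ikx}O_x,\qquad a_{k\sigma}=\hat c_\sigma(k),
\end{equation}
where $c_\sigma=c_{0\sigma}$. A \emph{mode} consists of the $m$ orbitals of one momentum. A \emph{block} $A$ is a nonempty set of modes, of size $D=|A|$ and density $\delta=D/V$. The $Q$-measure is
\begin{equation}
Q_D=\frac{1-\E\Tr\rho_A^2}{1-2^{-mD}},
\end{equation}
where $\E$ is the uniform average over blocks of size $D$.

Let $\rho_L$ be density matrices commuting with $N$, with expectation values $\av{\cdot}$. We assume that
\begin{equation}
\omega(O)=\lim_{L\to\infty}V^{-1}\sum_x\av{O_x}
\end{equation}
exists for all local $O$, which is always true along a subsequence. Then $\omega$ is a translation-invariant state of the infinite lattice. Our hypotheses involve only $\omega$, through the following two notions.

\emph{Pure phases.} For an even local $O$ put $O^\circ=O-\omega(O)$ and define the structure factor as the measure
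\begin{equation}
\nu_{O,L}=V^{-1}\sum_q\av{\widehat{O^\circ}(q)^\dagger\widehat{O^\circ}(q)}\,\delta_q .
\end{equation}
Its mass is at most $\|O^\circ\|^2$. Its Fourier coefficients converge, so it has a weak limit $\nu_O$. We call $\omega$ a pure phase if $\nu_O(\{0\})=0$ for every $O$ of charge zero. This is the usual ergodicity condition: averages of such operators over large boxes do not fluctuate. It holds if their connected correlations tend to zero, however slowly. It allows periodic order and off-diagonal long-range order (ODLRO).

\emph{The splitting defect.} For local operators $b=(b_\sigma)$ of charge $-1$ define
\begin{equation}
\epsilon_b^2=\sum_\sigma\Big[\omega\big((c_\sigma-b_\sigma)^\dagger(c_\sigma-b_\sigma)\big)+\omega(b_\sigma b_\sigma^\dagger)\Big],
\label{eps}
\end{equation}
and let $\Delta=\inf_b\epsilon_b$. Thus $\Delta=0$ means that $c_\sigma$ is a sum of two local terms, one of which nearly annihilates the state from the left and the other from the right. We shall derive $\Delta=0$ from more familiar properties.

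The momentum distribution is the $m\times m$ matrix $G_L(k)_{\sigma\tau}=\av{a^\dagger_{k\tau}a_{k\sigma}}$. As a step function on the Brillouin zone it converges weakly to a function $G(k)$ with $0\le G\le1$. Let $\varphi_k$ be the Gaussian state of mode $k$ with two-point matrix $G_L(k)$. Its purity is $\det[G_L^2+(1-G_L)^2]$ and its entropy is $\tr h(G_L)$, where $h(x)=-x\ln x-(1-x)\ln(1-x)$. We accordingly define
\begin{align}
\kappa&=\int\frac{d^dk}{(2\pi)^d}\det\big[G(k)^2+(1-G(k))^2\big],\\
s_G&=\int\frac{d^dk}{(2\pi)^d}\tr h(G(k)).
\end{align}
Each of the conditions $\kappa=1$ and $s_G=0$ holds exactly when $G(k)$ is a projector almost everywhere, that is, when $\omega$ is a Slater determinant. Occupation entropies such as $s_G$ have been studied as measures of non-Gaussianity \cite{Tara}.

\section{Results in momentum representation}\label{sec:results}

We purify $\rho_L$ by a vector $\Psi$ of definite parity, using auxiliary fermions $R$. All reduced states are then even, and their entropies obey the usual rules, including strong subadditivity \cite{AM}. Constants $C$ depend only on $m$. Constants $C_b$ may also depend on $b$ and $d$, but not on $L$ or $A$.

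\subsection{Local structure of correlations in $k$-space}

For $k\in A$ let
\begin{equation}
\theta_A(k)=\big\|\rho_{AR}-\rho_{(A\setminus k)R}\otimes\varphi_k\big\|_1 .
\end{equation}
This is small when mode $k$ is Gaussian and is uncorrelated with the rest of the block and $R$ taken together. We also resolve Eq.~(\ref{eps}) in momentum:
\begin{equation}
\epsilon_b(k)^2=\sum_\sigma\Big[\|(a_{k\sigma}-\hat b_\sigma(k))\Psi\|^2+\|\hat b_\sigma(k)^\dagger\Psi\|^2\Big].
\end{equation}
By Parseval's identity, $V^{-1}\sum_k\epsilon_b(k)^2\to\epsilon_b^2$.

\begin{theorem}\label{th:dec}
Fix $b$. There are a matrix trigonometric polynomial $g(k)$ and finitely many local operators $O_j$, each of charge $0$ or $-2$, such that for all large $L$ and every block $A$
\begin{multline}
\avg_{k\in A}\big[\theta_A(k)^2+\|G_L(k)-g(k)\|^2\big]\\
\le C\avg_{k\in A}\epsilon_b(k)^2+C_b\Big[\sqrt\delta+\sum_j\Gamma_j(A)\Big].
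\label{dec}
\end{multline}
Here $\Gamma_j(A)=\avg_{k\in A}\nu_{O_j,L}(k\mp A)$, with the upper sign for charge $0$ and the lower sign for charge $-2$.
\end{theorem}

\begin{proof}
\emph{Step 1: a Wick recursion.} This step adapts the commutator proof of Wick's theorem \cite{Gaudin}. Fix $k\in A$ and drop the label $k$. Suppose that $\beta_\sigma$ are odd operators which anticommute with all fermion operators of $A\setminus k$ and $R$ and satisfy
\begin{equation}
\{a_\tau,\beta_\sigma\}=0,\qquad\{a^\dagger_\tau,\beta_\sigma\}=g_{\sigma\tau}\in\mathbb C .
\label{beta}
\end{equation}
Put $e=\sum_\sigma\big(\|(a_\sigma-\beta_\sigma)\Psi\|+\|\beta_\sigma^\dagger\Psi\|\big)$.

Let $X$ be an operator of definite parity on $(A\setminus k)R$ with $\|X\|\le1$. Let $Y=y_1\cdots y_r$ be a product of operators $a_\tau,a^\dagger_\tau$, and let $Y_i$ be $Y$ with $y_i$ omitted. In $\av{XYa_\sigma}$ replace $a_\sigma$ by $\beta_\sigma$ and move it to the far left. This gives
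\begin{equation}
\Big|\av{XYa_\sigma}-\sum_{i=1}^r(-1)^{r-i}\{y_i,\beta_\sigma\}\av{XY_i}\Big|\le e .
\label{wick}
\end{equation}
The case $X=1$, $Y=a^\dagger_\tau$ reads $|(G_L)_{\sigma\tau}-g_{\sigma\tau}|\le e$. We may thus replace $g$ by $G_L$ in Eq.~(\ref{wick}) at a further cost $re$. The result is the recursion obeyed by the moments of $\varphi_k$, whose coefficients have modulus at most one.

Induction on the degree now gives
\[
|\av{XY}-\av X\varphi_k(Y)|\le Ce
\]
for each of the $4^m$ normal-ordered monomials $Y$ of the mode. Monomials with no annihilator are treated by taking adjoints. Any operator of norm one on $AR$ is a sum $\sum_YX_YY$ with $\|X_Y\|\le C$, and each $X_Y$ splits into an even and an odd part. Therefore
\begin{equation}
\theta_A(k)+\|G_L(k)-g\|\le Ce .
\label{step1}
\end{equation}
The constant does not depend on the size of $A$.

\emph{Step 2: construction of $\beta$.} Let $B$ be the set of modes outside $A$. Write $c_{x\sigma}=c^A_{x\sigma}+c^B_{x\sigma}$, where $c^A_{x\sigma}=V^{-1/2}\sum_{p\in A}e^{ipx}a_{p\sigma}$. With $P(z)=V^{-1}\sum_{p\in A}e^{ipz}$ we have
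\begin{gather}
\|c^A_{x\sigma}\|=\sqrt\delta,\qquad\{c^A_{x\sigma},c^\dagger_{y\tau}\}=\delta_{\sigma\tau}P(x-y),\nonumber\\
|P(z)|\le\delta,\qquad\sum_z|P(z)|^2=\delta .
\label{P}
\end{gather}
Write $b_\sigma$ as a sum of monomials of charge $-1$. Let $b^B_{\sigma,x}$ be obtained from $b_{\sigma,x}$ by the substitution $c\to c-c^A$, and expand it in $c^A$ and $c^{A\dagger}$. Terms with two or more such factors have norm at most $C_b\delta$. In a term with one such factor, moving that factor to the left costs at most $C_b\delta$, by Eq.~(\ref{P}). Hence
\begin{equation}
b_{\sigma,x}-b^B_{\sigma,x}=\sum_jv_{j,x}O_{j,x}+Z_x,\qquad\|Z_x\|\le C_b\delta .
\label{lin}
\end{equation}
The sum is finite, and the $O_j$ do not depend on $A$ or $L$. Either $v_{j,x}=c^A_{x+r_j,\tau_j}$ and $O_j$ has charge $0$, or $v_{j,x}=c^{A\dagger}_{x+r_j,\tau_j}$ and $O_j$ has charge $-2$. In the second case $\omega(O_j)=0$.

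For $k\in A$ define
\begin{align}
g_{\sigma\tau}(k)&=\sum_{j:\,\tau_j=\tau}\omega(O_j)\,e^{ikr_j},\\
\beta_\sigma(k)&=V^{-1/2}\sum_xe^{-ikx}b^B_{\sigma,x}+\sum_\tau g_{\sigma\tau}(k)a_{k\tau}.
\end{align}
The first part of $\beta_\sigma$ is an odd polynomial in the modes of $B$, so the requirements of Step 1 hold exactly. Fourier transforming Eq.~(\ref{lin}) gives
\begin{equation}
\hat b_\sigma(k)-\beta_\sigma(k)=\sum_jT_j(k)+V^{-1/2}\sum_xe^{-ikx}Z_x ,
\label{diff}
\end{equation}
with $T_j(k)=V^{-1/2}\sum_xe^{-ikx}v_{j,x}O^\circ_{j,x}$.

\emph{Step 3: size of the difference.} Apply the last term of Eq.~(\ref{diff}), or its adjoint, to $\Psi$. By Parseval's identity the squared norms sum over $k$ to at most $C_bV\delta^2$. Their average over $A$ is thus at most $C_b\delta$.

For $T_j$ drop the index and write $O$ for $O_j^\circ$. Then
\begin{multline}
\sum_{k\in A}\big(\|T(k)\Psi\|^2+\|T(k)^\dagger\Psi\|^2\big)\\
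=\sum_{x,y}\overline{P(x-y)}\,\av{\{O_y^\dagger v_y^\dagger,v_xO_x\}} .
\label{TT}
\end{multline}
The anticommutator equals $\{v_y^\dagger,v_x\}O_y^\dagger O_x$ plus
\[
v_x[O_x,O_y^\dagger]v_y^\dagger+[v_x,O_y^\dagger]O_xv_y^\dagger+O_y^\dagger v_x[O_x,v_y^\dagger].
\]
The first of these three terms vanishes unless $|x-y|\le C_b$, and has norm at most $C_b\delta$. It contributes at most $C_bV\delta^2$ to Eq.~(\ref{TT}). Since $O$ is even and local, the other two have norm at most $C_b\sqrt\delta\sum_{|z|\le C_b}|P(x-y+z)|$. By the Cauchy--Schwarz inequality and Eq.~(\ref{P}) they contribute at most $C_bV\delta^{3/2}$.

Finally, $\{v_y^\dagger,v_x\}$ is $P(x-y)$ for charge $0$ and its conjugate for charge $-2$. The main term of Eq.~(\ref{TT}) is therefore
\[
V^{-1}\sum_{k,p\in A}\av{\hat O(k\mp p)^\dagger\hat O(k\mp p)}=|A|\,\Gamma_j(A).
\]
Dividing by $|A|=\delta V$ and using Eq.~(\ref{step1}) proves Eq.~(\ref{dec}).
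\end{proof}

The terms $\Gamma_j$ count modes that have a correlated partner inside the block, such as the pairs $(k,-k)$ of Refs.~\cite{AGM,GA}. They are negligible for two kinds of blocks. Write $\bar\theta(A)=\avg_{k\in A}\theta_A(k)$, and let $A_r(k_0)$ be the set of modes in the cube $k_0+[-r,r]^d$.

\begin{corollary}\label{cor}
Let $\omega$ be a pure phase with $\Delta=0$. Then $G_L\to G$ in $L^2$, and
\begin{gather}
\lim_{\delta\to0}\,\limsup_{L\to\infty}\,\max_{1\le D\le\delta V}\E\,\bar\theta(A)=0,\label{rand}\\
\lim_{r\to0}\,\limsup_{L\to\infty}\,\bar\theta(A_r(k_0))=0\quad\text{for a.e. }k_0 .\label{cube}
\end{gather}
\end{corollary}

\begin{proof}
In a random block each mode is uniformly distributed, so $\E\avg_{k\in A}\epsilon_b(k)^2\to\epsilon_b^2$. Given $k\in A$, any other momentum $p$ lies in $A$ with probability at most $\delta$. These momenta contribute at most $\delta\|O_j^\circ\|^2$ to $\E\,\Gamma_j$. For charge $0$, the term $p=k$ is $\nu_{O_j,L}(\{0\})$, which tends to zero by weak convergence and the pure-phase condition. For charge $-2$ it is $\nu_{O_j,L}(\{2k\})$, whose mean is at most $2^d\|O_j^\circ\|^2/V$.

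The mean of the right side of Eq.~(\ref{dec}) is thus at most $C\epsilon_b^2+C_b\sqrt\delta+o(1)$. Let $L\to\infty$, then $\delta\to0$, then $\epsilon_b\to0$. This proves Eq.~(\ref{rand}).

The case $D=1$ gives $\limsup\|G_L-g\|_{L^2}\le C\epsilon_b$. The weak limit $G$ obeys the same bound, so $G_L\to G$ in $L^2$.

For a cube, the set $k\mp A$ lies in the closed cube of half-side $2r$ centred at $0$ or at $2k_0$. Hence $\lim_r\limsup_L\Gamma_j$ is at most $\nu_{O_j}(\{0\})=0$ for charge $0$. For charge $-2$ it is at most $\nu_{O_j}(\{2k_0\})$, which vanishes for all but countably many $k_0$.

The measures $V^{-1}\sum_k\epsilon_b(k)^2\delta_k$ converge weakly to a measure of mass $\epsilon_b^2$. Let $f_b$ be the density of its absolutely continuous part with respect to $d^dk/(2\pi)^d$. By Lebesgue's differentiation theorem and Eq.~(\ref{dec}), the upper limit in Eq.~(\ref{cube}) is at most $Cf_b(k_0)^{1/2}$ for almost every $k_0$. Along a sequence of $b$ with summable $\epsilon_b^2$, we have $f_b\to0$ almost everywhere.
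\end{proof}

We now connect $\Delta$ with the direct lattice. Let $s$ be the entropy density of $\omega$, that is, the limit of $S(\omega|_{\rm box})/\ell^d$ for boxes of side $\ell\to\infty$.

\begin{theorem}\label{th:ent}
The splitting defect satisfies $\Delta^4\le ms/8$.
\end{theorem}

\begin{proof}
Consider $p$ orbitals, with Majorana operators $\gamma_1,\dots,\gamma_{2p}$ normalized by $\gamma_j^2=1$. For an even operator $X\ge0$ with $\Tr X^2=1$ put
\[
w(X)=\frac1{2p}\sum_j\Tr(X\gamma_jX\gamma_j)\ge0 .
\]
We first show that every even state $\rho$ obeys
\begin{equation}
S(\rho)\ge\tfrac12\,p\,w(\sqrt\rho)^2 .
\label{Sw}
\end{equation}
The argument is modelled on small-set expansion in the Boolean cube \cite{OD}. The factor $i$ used below is the one that appears in the fermionic partial transpose \cite{SSR}.

Expand $X=2^{-p/2}\sum_Jx_J\gamma_J$ in ordered products $\gamma_J$. Only sets $J$ of even size occur, and $\sum_J|x_J|^2=1$. For such sets $\gamma_j\gamma_J\gamma_j=\pm\gamma_J$, with the minus sign exactly when $j\in J$. Hence
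\begin{equation}
\sum_J|J|\,|x_J|^2=p\,(1-w(X)).
\label{mean}
\end{equation}
Also $\gamma_J^\dagger=i^{|J|}\gamma_J$, so $|x_J|^2=2^{-p}\,i^{|J|}(\Tr\gamma_JX)^2$. With the ordinary tensor product, and for $t>0$,
\begin{align}
\sum_Jt^{|J|}|x_J|^2&=2^{-p}\Tr\Big[(X\otimes X)\prod_{j=1}^{2p}(1+it\,\gamma_j\otimes\gamma_j)\Big]\nonumber\\
&\le(\Tr X)^2\Big(\frac{1+t^2}2\Big)^p ,
\end{align}
because each factor in the product has norm $\sqrt{1+t^2}$.

Set $t=e^{-\lambda}$. By Jensen's inequality and Eq.~(\ref{mean}), the left side is at least $e^{-\lambda p(1-w)}$. Since $(\Tr X)^2\le\operatorname{rank}X$,
\[
\ln\operatorname{rank}X\ge p(\lambda w-\ln\cosh\lambda)\ge p(\lambda w-\lambda^2/2).
\]
The choice $\lambda=w$ gives $\ln\operatorname{rank}X\ge pw^2/2$.

Apply this to $M$ copies of the system. Take for $X$ the normalized restriction of $(\sqrt\rho)^{\otimes M}$ to its typical eigenvalues. Then $\ln\operatorname{rank}X\le M(S(\rho)+o(1))$, and the Hilbert--Schmidt distance from $X$ to $(\sqrt\rho)^{\otimes M}$ tends to zero. The function $w$ changes by at most twice that distance. Moreover $w((\sqrt\rho)^{\otimes M})=w(\sqrt\rho)$, because the Jordan--Wigner strings between copies commute with $\rho$. Letting $M\to\infty$ proves Eq.~(\ref{Sw}).

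Now let $\rho$ be the restriction of $\omega$ to a box, so that $p=m\ell^d$. Choose eigenvectors of definite particle number, with eigenvalues $r_i$. For an annihilator $c$ in the box define $b$ by
\[
b_{ij}=\frac{r_j}{r_i+r_j}\,c_{ij},
\]
with $b_{ij}=0$ if $r_i=r_j=0$. This operator is local and has charge $-1$. Its contribution to Eq.~(\ref{eps}) is
\[
\sum_{ij}\frac{r_ir_j}{r_i+r_j}|c_{ij}|^2\le\tfrac12\Tr(\sqrt\rho\,c^\dagger\sqrt\rho\,c).
\]
Write $c=(\gamma+i\gamma')/2$. The cross terms cancel, so the right sides sum over all orbitals of the box to $p\,w(\sqrt\rho)/4$. At some site the sum over $\sigma$ is therefore at most $m\,w(\sqrt\rho)/4$. Translating that site to the origin and using Eq.~(\ref{Sw}) gives $\Delta^4\le mS(\rho)/(8\ell^d)$.
\end{proof}

Thus $\Delta=0$ under an area law, with or without a logarithmic correction. It also holds for the ground states of any finite-range, translation-invariant $H-\mu N$ whose equilibrium entropy density vanishes as $T\to0$. Indeed, such an $\omega$ has minimal energy density, so by the Gibbs variational principle \cite{AM} $s$ cannot exceed the equilibrium entropy density at any $T>0$.

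\subsection{Entanglement and quantum phase transitions}\label{sec:qpt}

The chain (\ref{H}) has a residual entropy, so Theorem~\ref{th:ent} does not reach all its ground states. We use instead the number rigidity of the one-dimensional Fermi sea, by the method of Ghosh and Peres \cite{GP}.

\begin{proposition}\label{pr:bc}
Every ground state of the chain (\ref{H}) has $\Delta=0$.
\end{proposition}

\begin{proof}
Open the ring, which changes the energy by $O(1)$, and trace out the two label sequences. Consider any local limit of the translation-averaged state of the spinless fermions. Its momentum distribution $\varrho$ minimizes $\int(-2\cos k-u/2)\varrho\,dk$ subject to $0\le\varrho\le1$ and $\int\varrho\,dk/2\pi\le n$. The only minimizer is the indicator of $|k|<\pi n_s$, and this fixes the state. Under $\omega$ the $\zeta_x$ are therefore distributed as in a Fermi sea.

The structure factor of a Fermi sea is at most $|q|/2\pi$. For $W=\sum_xf(x)\zeta_x$, with $f$ real and finitely supported, this gives
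\[
\operatorname{Var}W\le\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{|q|}{2\pi}\,|\tilde f(q)|^2 ,
\]
where $\tilde f(q)=\sum_xe^{-iqx}f(x)$. Take $\tilde f(q)=\pi/[|q|\ln(\pi/q_0)]$ for $q_0<|q|<\pi$, and zero otherwise. Then $f(0)=1$ and the integral equals $1/[2\ln(\pi/q_0)]$. Truncating $f$ and taking $q_0$ small, we obtain local $W$ with $f(0)=1$ and arbitrarily small variance.

Let $\Pi$ project on $|W-\omega(W)|<1/2$. The operator $c_\sigma$ changes $W$ by $\pm1$, so $\Pi c_\sigma\Pi=0$. Choose $b_\sigma=c_\sigma\Pi$. Then $c_\sigma-b_\sigma=c_\sigma(1-\Pi)$ and $b_\sigma^\dagger=\Pi c_\sigma^\dagger(1-\Pi)$. Chebyshev's inequality gives $\epsilon_b^2\le4\,\omega(1-\Pi)\le16\operatorname{Var}W$.
\end{proof}

By Corollary~\ref{cor}, $\kappa$ is then the mean single-mode purity in every pure phase of the chain.

The states (\ref{eta}) are pure phases. Outside the Fermi sea each pair of orbitals $(-k\!\uparrow,k\!\downarrow)$ is empty or full, and these two-level systems are in a symmetric Dicke state of filling $\alpha=(n-n_s)/[2(1-n_s)]$. On any fixed number of them, expectation values of charge zero tend uniformly to those of a pure product state of the same filling. A local monomial of degree $2r$ is $L^{-r}$ times a sum of momentum monomials, of which only $O(L^r)$ have nonzero expectation. So $\omega$ agrees on operators of charge zero with a translation-invariant BCS state. Its connected correlations vanish at infinity, by Wick's theorem and the Riemann--Lebesgue lemma.

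For these states $G=\operatorname{diag}(1,0)$ inside the Fermi sea and $G=\alpha\openone$ outside. In regions II and III, with $y=1-2\alpha=(1-n)/(1-n_s)$, we find
\begin{equation}
\kappa=n_s+(1-n_s)\frac{(1+y^2)^2}4 ,
\label{kappa}
\end{equation}
while $\kappa=1$ in regions I and IV. Differentiation in region II gives
\begin{equation}
\partial_u\kappa=\frac{3+2y^2+3y^4}{4\pi\sqrt{16-u^2}} .
\end{equation}
Table~\ref{tab} lists the resulting behavior at the QPTs.

\begin{table}[h]
\caption{Limit of $\kappa$ and leading behavior of $\partial_u\kappa$ for the states (\ref{eta}), as each transition is approached from region II. In the second row $y=1-n$. Outside region II, $\partial_u\kappa=0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Transition & $\kappa$ & $\partial_u\kappa$\\ \hline
II$\to$I & $1$ & $1/(2\pi\sin\pi n)$\\[4pt]
II$\to$III & $\dfrac{(1+y^2)^2}{4}$ & $\dfrac{3+2y^2+3y^4}{4\pi\sqrt{8(u+4)}}$\\[10pt]
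II$\to$IV & $1$ & $\dfrac{3}{4\pi\sqrt{8(4-u)}}$
\end{tabular}
\end{ruledtabular}
\end{table}

Other ground states can behave quite differently. In regions III and IV every $\zeta_x$ has a definite value, so $\omega(c^\dagger_{x\tau}c_{y\sigma})=0$ for $x\ne y$ and $G$ is constant.

In region III this forces $G=(n/2)\openone$. All pure phases there share the value (\ref{kappa}), including periodic arrangements of localized pairs, which have no ODLRO.

In region IV the eigenvalues of $G$ are $(1\pm M)/2$, where $M\in[0,1]$ is the magnetization per site. Hence $\kappa=(1+M^2)^2/4$.

In region I we have $\omega(n_{x\uparrow}n_{x\downarrow})=0$. For a Slater determinant this quantity is the determinant of the one-site two-point matrix, which vanishes only at saturated magnetization. Every other pure phase of region I therefore has $\kappa<1$.

\subsection{Multipartite entanglement}

We return to general lattice fermions. For mixed $\rho_L$ the block entropy $S(A)$ need not measure entanglement. We therefore also consider the coherent information
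\[
I(A)=S(B)-S(\rho_L)=S(AR)-S(R),
\]
which is a lower bound on the distillable entanglement between $A$ and its complement $B$ \cite{DW}.

\begin{theorem}\label{th:main}
Let $\omega$ be a pure phase with $\Delta=0$. This includes every pure phase with $s=0$, in any dimension, and every pure phase among the ground states of the chain (\ref{H}).

(a) For every $D$,
\begin{equation}
\lim_{L\to\infty}Q_D=\frac{1-\kappa^D}{1-2^{-mD}} .
\label{QD}
\end{equation}
If $\kappa<1$, the convergence is uniform in $D\le D_L$ for any sequence $D_L=o(V)$.

(b) For $F=S$ and for $F=I$,
\[
\lim_{\delta\to0}\,\limsup_{L\to\infty}\,\max_{1\le D\le\delta V}\Big|\frac{\E F(A)}D-s_G\Big|=0 .
\]

(c) For $F=S$ and for $F=I$, and almost every $k_0$,
\[
\lim_{r\to0}\,\limsup_{L\to\infty}\Big|\frac{F(A_r(k_0))}{|A_r(k_0)|}-\tr h(G(k_0))\Big|=0 .
\]

(d) Let the $\rho_L$ be pure. If $\omega$ is a Slater determinant, then $\max_AS(A)=o(V)$. Otherwise there is $c>0$ such that $\E S(A)\ge c\min(D,V-D)$ for all large $L$ and all $D$.
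\end{theorem}

\begin{proof}
(a) Partial traces do not increase the trace norm. Splitting off the modes of a subset $A'\subseteq A$ one at a time therefore gives
\begin{equation}
\Big\|\rho_A-\rho_{A\setminus A'}\otimes\bigotimes_{k\in A'}\varphi_k\Big\|_1\le\sum_{k\in A'}\theta_A(k).
\label{tele}
\end{equation}
The purities of the two states differ by at most twice this amount. Take $A'=A$ with $D$ fixed. By Eq.~(\ref{rand}),
\[
\E\Tr\rho_A^2=\E\prod_{k\in A}\Tr\varphi_k^2+o(1).
\]
Drawing the modes independently changes the right side by $O(D^2/V)$. Since $G_L\to G$ in $L^2$, the limit is $\kappa^D$.

For uniformity, fix $D_0$. When $D_0\le D\le D_L$, let $A'$ be a random subset of $A$ of size $D_0$. Equations (\ref{tele}) and (\ref{rand}) give $\E\Tr\rho_A^2\le\kappa^{D_0}+o(1)$, uniformly in $D$. Both this bound and $\kappa^D$ are small when $D_0$ is large.

(b), (c) Order the block and use the chain rule,
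\[
I(A)=\sum_jS(k_j|k_1\dots k_{j-1}R).
\]
If two states are at trace-norm distance $\theta=2t$, the conditional entropies of one mode differ by at most \cite{Winter}
\[
\chi(\theta)=2tm\ln2+(1+t)\,h\Big(\frac t{1+t}\Big),
\]
whatever the size of the conditioning system. The $j$th term is thus within $\chi(\theta_A(k_j))$ of $S(\varphi_{k_j})$. The same bound holds for the unconditioned entropy $S(k_j)$. Moreover $I(A)\le S(A)\le\sum_jS(k_j)$ by subadditivity. As $\chi$ is concave,
\begin{equation}
\Big|\frac{F(A)}{|A|}-\avg_{k\in A}\tr h(G_L(k))\Big|\le\chi(\bar\theta(A))
\end{equation}
for $F=S$ and $F=I$. Corollary~\ref{cor} now gives (b). Together with Lebesgue's differentiation theorem for $\tr h(G)$, it also gives (c).

(d) By (b) with $D=1$, $\sum_kS(k)=V(s_G+o(1))$. This proves the first claim. For the second, $s_G>0$, so (b) provides $\delta>0$ with $\E S(A)\ge s_GD/2$ for $D\le\delta V$ and large $L$. As a function of $D$, $\E S(A)$ is concave by strong subadditivity and symmetric under $D\to V-D$ by purity. It is thus nondecreasing up to $V/2$, and $c=\delta s_G/2$ will do.
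\end{proof}

Neither hypothesis can be dropped, as two one-dimensional examples show. Filling every second mode completely gives a pure phase with $G=\openone/2$ and $s>0$, and yet $Q_D=0$. An equal superposition of the filled spin-up and spin-down bands has $s=0$ and $G=\openone/2$, but it is not a pure phase. All its proper blocks have purity $1/2$ instead of $4^{-D}$.

Equation (\ref{QD}) shows that $Q_1$ determines all the $Q_D$. For electrons, after the limit $L\to\infty$,
\begin{equation}
\partial_uQ_D=-\frac{D\kappa^{D-1}}{1-4^{-D}}\,\partial_u\kappa .
\label{dQ}
\end{equation}
Since $\kappa\ge1/4$, the type of singularity at a QPT is the same for every $D$. Its amplitude grows linearly with $D$ if $\kappa\to1$ at the transition, and decays exponentially otherwise.

For the states (\ref{eta}), Table~\ref{tab} and Eq.~(\ref{dQ}) make the observations of Ref.~\cite{AGM} exact. At II$\to$I the derivative has a finite jump for each $D$. As $D\to\infty$ with $D(u_c-u)\ge0$ fixed,
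\begin{equation}
Q_D\to1-\exp\Big[-\frac{D(u_c-u)}{2\pi\sin\pi n}\Big].
\end{equation}
At II$\to$III the derivative diverges as $(u+4)^{-1/2}$ for each $D$. The curves look smooth at large $D$ only because the amplitude is exponentially small.

In Ref.~\cite{AGM} the blocks are drawn from the modes outside the Fermi sea. At fixed $D$ this conditions on an event of positive probability, so the proof of (a) applies, with $\kappa$ replaced by $(1+y^2)^2/4$. The $u$-derivative of this quantity is $y^2(1+y^2)/[\pi(1-n_s)\sqrt{16-u^2}]$. For $n<1$ both types of singularity, and their dependence on $D$, are unchanged.

The growth of $\partial_uQ_D$ with $D$ thus signals the approach to a Slater determinant. Whether this occurs depends on the ground state selected. By Sec.~\ref{sec:qpt} and Theorem~\ref{th:main}, the entanglement of the states (\ref{eta}) vanishes in regions I and IV, while every pure phase there with unsaturated magnetization is extensively entangled. The N\'eel state of region IV even has $Q_D\to1$ for all $D$.

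\section{Conclusions}\label{sec:concl}

In a pure phase of lattice fermions with subextensive direct-lattice entropy, a typical momentum mode is Gaussian and independent of a dilute block around it. The momentum distribution then fixes the $Q$-measure at every block size and the entanglement per mode of dilute extensive blocks. Unless the state is locally a Slater determinant, low entanglement in the direct lattice forces a volume law in momentum space. For the bond-charge chain these statements hold in all pure phases of the degenerate ground space, and they give the exact singularities of $Q_D$ for the $\eta$-pairing states.

Some questions remain open. For extensive blocks we control the von Neumann entropy and the coherent information, but not the higher R\'enyi entropies, and we give no rate as $\delta\to0$. The result for compact blocks holds at almost every momentum, so it does not cover the shells shrinking onto a Fermi surface that are treated perturbatively in Ref.~\cite{Flynn}.

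\end{document}
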